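\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem*{Question}{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}

\title{From tulips to trees: 1-systems on every surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a surface of Euler characteristic $\chi<0$, orientable or not, we bound the number of simple closed curves that pairwise meet at most once by $(3+o(1))|\chi|^2$. No constant below $2$ is possible. On the non-orientable surface with $c$ crosscaps and $n$ punctures, the maximum is exactly $\binom{2c+n-2}{2}+1$ whenever $c\le 3$ or $n\ge 16c^2$. The general bound counts branch points in the tree dual to a triangulation. The exact value then comes from studying the \emph{twins} that merge when a puncture is filled in.
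\end{abstract}

\maketitle

\section{introduction}

Let $S$ be a connected surface of finite type with Euler characteristic $\chi<0$. A \emph{curve} on $S$ is the isotopy class of a simple closed curve that bounds no disk, once-punctured disk, or M\"obius band. A \emph{$1$-system} is a set of curves whose pairwise geometric intersection numbers are at most $1$. The following problem goes back to Juvan--Malni\v{c}--Mohar \cite{JMM} and to Farb--Leininger.

\begin{Question}
What is the maximum size of a $1$-system on $S$?
\end{Question}

For orientable $S$, Malestein--Rivin--Theran gave quadratic examples and an exponential upper bound \cite{MRT}. The upper bound was lowered by Przytycki \cite{Przytycki}, by Aougab--Biringer--Gaster \cite{ABG}, and by Greene \cite{Greene}. Aougab--Gaster then reached the correct order with the bound $2016|\chi|^2+338|\chi|$ \cite{AG}.

Less is known about the non-orientable surface $N_{c,n}$ with $c\ge1$ crosscaps and $n$ punctures. Write $M(c,n)$ for the maximum there, and put
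\[
F(c,n)=\binom{2c+n-2}{2}+1 .
\]
Nicholls--Scherich--Shneidman gave quadratic examples \cite{NSS}, and Chen improved them to $M(c,n)\ge F(c,n)-(c-1)$ \cite[Theorem 1.4]{Chen}. When every two curves are required to meet \emph{exactly} once, Chen also proved a quadratic upper bound and found the maximum for $c=1$. We know of no earlier quadratic upper bound for $M(c,n)$ itself.

We prove:

\begin{main}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A $1$-system on any surface with $\chi<0$, orientable or not, has at most $18(|\chi|+2)^2$ curves. As $|\chi|\to\infty$, it has at most
\[
\bigl(3+O(1/\log|\chi|)\bigr)\,|\chi|^2 .
\]
\item Let $c+n\ge3$. If $c\le3$ or $n\ge16c^2$, then
\[
M(c,n)=\binom{2c+n-2}{2}+1 .
\]
In all cases, $F(c,n)\le M(c,n)\le F(c,n)+\max\{0,16c^2-n\}$. As $c\to\infty$, one may replace $16c^2$ by $(1+o(1))c^2$.
\end{enumerate}
\end{main}

Part (a) removes the orientability hypothesis from the theorem of \cite{AG} and lowers its leading coefficient from $2016$ to $3$. Since $F(c,0)\sim2|\chi|^2$, no coefficient below $2$ works for all surfaces. Part (b) gives the exact maximum, in each non-orientable genus, for all but finitely many $n$. It also shows that $M(c,n)\sim F(c,n)$ whenever $n/c\to\infty$.

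\subsection{Strategy}
As in \cite{AG}, we fix disjoint curves $c_1,\dots,c_k$ in the system, and follow the other curves away from them until they separate. Each separation gives a \emph{stem}, a path leading back to some $c_j$. The difficulty identified in \cite{AG} is that one stem may be a prefix of another. We avoid it by introducing the curves in order of the first $c_j$ they meet, and recording only the separations that are new. This takes the place of tulips and their types, and it gives the following.

\begin{theorem}\label{thm:cuts}
Let $c_1,\dots,c_k$ be pairwise disjoint members of a $1$-system $\Gamma$. The number of curves of $\Gamma$ that cross at least one $c_j$ is at most
\[
3(|\chi|+k)(|\chi|+2k+1)+k .
\]
\end{theorem}

A crossing inequality of Hubard--Parlier \cite{HP} shows that $k=o(|\chi|)$ curves suffice to cross all but $o(|\chi|^2)$ members of $\Gamma$, and part (a) follows.

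For part (b) we fill in punctures, a device used in \cite{MRT} for orientable surfaces and in \cite{Przytycki} for arcs on spheres. On a non-orientable surface, the extreme case turns out to be rigid.

\begin{theorem}\label{thm:fill}
Let $c+n\ge3$. Let $\Gamma$ be a $1$-system on $N_{c,n+1}$, and let $\overline\Gamma$ be the set of curves on $N_{c,n}$ obtained from it by filling in one puncture. Then
\[
|\Gamma|-|\overline\Gamma|\le 2c+n-2 .
\]
If equality holds and $c\ge4$, there is a one-sided $e\in\Gamma$ that has odd mod~$2$ intersection number with all but at most $c-1$ members of $\Gamma$.
\end{theorem}

The right side equals $F(c,n+1)-F(c,n)$, and a curve such as $e$ forces $|\Gamma|\le F(c,n+1)$. So the excess $M-F$ drops with each added puncture until it vanishes. Part (a) bounds its initial value.

\begin{remark}
We expect that $M(c,n)=F(c,n)$ always, and that $2$ is the best coefficient in (a). We have proved neither statement; see \S\ref{sec:questions}.
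\end{remark}

\subsection{Outline}
Stems are constructed in \S\ref{sec:definitions}. In \S\ref{sec:stems} we bound the size of a non-crossing family of stems, and in \S\ref{sec:technical} we check that our stems do not cross. Twins are treated in \S\ref{sec:twins}, which does not depend on the earlier sections. The theorems are deduced in \S\ref{sec:proofs}, and \S\ref{sec:questions} lists what remains open.

\section{Trees, levels, and stems}\label{sec:definitions}

\subsection{Przytycki's approach}
Przytycki attaches an ideal triangle to each pair of arcs that are consecutive at a cusp. A point of such a triangle is joined to the cusp by a \emph{slit}, and the slits at a given point of the surface are disjoint. Comparing areas yields the next theorem, which Chen extended to non-orientable surfaces.

\begin{theorem}[{\cite[Theorem 1.2]{Przytycki}, \cite[Theorem 1.1]{Chen}}]\label{thm:arcs}
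On a punctured surface with $\chi<0$, a set of pairwise non-isotopic essential simple arcs that pairwise meet at most once has at most $2|\chi|(|\chi|+1)$ members.
\end{theorem}

We use this statement only for part (b). Our proof of Theorem~\ref{thm:cuts} is a discrete version of the argument, with vertices of a tree in place of area.

\subsection{Choosing a triangulation}
Until the end of \S\ref{sec:technical}, fix $\Gamma$ and $c_1,\dots,c_k$ as in Theorem~\ref{thm:cuts}, with $k\ge1$. Let $\Gamma^*$ be the set of curves of $\Gamma$ crossing some $c_j$.

Put $\Gamma$ in minimal position, and delete from each $c_j$ a point lying on no other curve. Call the resulting surface $X$. What remains of $c_j$ is an arc $e_j$. Extend $e_1,\dots,e_k$ to an ideal triangulation of $X$, which has $2(|\chi|+k)$ triangles. On $X$, the set $\Gamma^*$ is still a $1$-system, and each of its members meets each $e_j$ at most once. We make all curves and arcs geodesic for a finite-area hyperbolic metric on $X$. The \emph{level} of $\gamma\in\Gamma^*$ is the least $j$ for which $\gamma$ meets $e_j$.

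\subsection{Crossings in the dual tree}
Let $T\subset\bH$ be the trivalent tree dual to the lifted triangulation. The torsion-free group $G=\pi_1X$ acts freely on $T$, possibly reversing the orientation of $\bH$. An \emph{$e_j$-point} is the midpoint of an edge of $T$ dual to a lift of $e_j$.

A \emph{path} is a nondegenerate closed interval in $T$, possibly infinite, each of whose endpoints is a vertex or the midpoint of an edge. On reaching a vertex, a path takes one of the two branches ahead or stops. We regard stopping as lying \emph{between} the two branches.

Suppose that paths $P$ and $Q$ overlap in a nondegenerate interval $w$. They \emph{part} at an endpoint $z$ of $w$ if $z$ is a vertex and they behave differently there. In that case $P$ lies on a definite side of $Q$ at $z$. The paths \emph{cross} if they part at both ends of $w$, and $P$ lies on opposite sides of $Q$ at the two ends.

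Each lift of a curve in $\Gamma^*$ determines a bi-infinite path, which we call a \emph{line}. Two distinct lifts meet exactly when their endpoints link, that is, when their lines cross. In particular, a line never crosses one of its own translates.

We will twice use the following observation.
\begin{equation}\label{eq:flip}
\text{If $z$ is an endpoint of a path $P$ and $h\in G\setminus\{1\}$, then $hz\notin P$ or $z\notin hP$.}
\end{equation}
Otherwise $hz$ and $h^{-1}z$ would lie on $P$ at the same distance from $z$, giving $h^2=1$.

\subsection{Stems}
Fix an $e_j$-point $q$ and one of the two directions at $q$. Every curve of $\Gamma^*$ that meets $e_j$ has exactly one line through $q$. Follow that line from $q$, in the chosen direction, to the next $e_j$-point. This path covers the curve exactly once, so distinct curves give distinct paths, and none is contained in another. The union of these paths is a finite binary tree $K$ growing from $q$, with one leaf for each curve meeting $e_j$. Let $K'\subset K$ be the union of the paths of curves of level less than $j$.

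\begin{definition}[Stems]
Let $v$ be a vertex at which $K$ branches and $K'$ does not. The path $s$ from $v$ to $q$ is a \emph{stem} of \emph{level} $j$, with \emph{root} $v$ and \emph{tip} $q$. We choose two lines that contain $s$ and take different branches at $v$, and call them the \emph{main lines} of $s$.
\end{definition}

\begin{lemma}\label{lem:stems}
The set of stems is $G$-invariant and has at least $2(|\Gamma^*|-k)$ orbits. Moreover:
\begin{enumerate}[label=(\roman*)]
\item\label{it:level} apart from its tip, a stem of level $j$ contains no $e_i$-point with $i\le j$;
\item\label{it:prefix} no stem is a proper initial segment of another stem with the same root.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance is clear. A binary tree with $m\ge1$ leaves has $m-1$ branch vertices. So if there are $n_j$ curves of level $j$, each of the two directions at an $e_j$-point gives at least $n_j-1$ stems. These lie in distinct orbits because $G$ acts freely. Summing over $j$ gives the count.

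Since $K'$ does not branch at $v$, one of the two branches there is used only by curves of level $j$. Thus $s$ lies on the path of a curve of level $j$, which proves \ref{it:level}.

Suppose that $s$ is a proper initial segment of a stem $t$. Then $t$ passes through $q$, so its level is less than $j$ by \ref{it:level}. The main lines of $t$ therefore come from curves of level less than $j$. They contain $s$ and separate at $v$, so $K'$ branches at $v$. This contradiction proves \ref{it:prefix}.
\end{proof}

\section{Bounds for stem systems}\label{sec:stems}

The following is our counterpart of the stem systems of \cite{AG}.

\begin{definition}[Stem system]
A \emph{stem system} is a finite set $\cA$ of stems with a common root $v$, such that $s$ does not cross $gt$ for any $s,t\in\cA$ and $g\in G$.
\end{definition}

\begin{proposition}\label{prop:stembound}
A stem system has at most $3(|\chi|+2k+1)$ members.
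\end{proposition}

We will draw the stems disjointly on $X$, and then lengthen them to distinct arcs between marked points. Let $p\in X$ be the image of $v$.

\begin{lemma}\label{lem:draw}
The members of a stem system can be drawn on $X$ as simple arcs from $p$, disjoint away from $p$, each meeting the edges of the triangulation in the order prescribed by its stem.
\end{lemma}

\begin{proof}
Two paths need not be comparable at a tip, so we first prolong the stems equivariantly, without creating crossings.

Let $s$ be a path of the current family that ends at a midpoint, and let $z$ be the next vertex ahead. Consider the paths of the family that contain the half-edge leading to $z$, and that part from $s$ at the rear end of their overlap with $s$. Each lies to the left or to the right of $s$ there. One of the first kind and one of the second kind part from each other at the rear, in this same order. Since they do not cross, the behavior of the first at $z$ is weakly to the left of the behavior of the second.

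Prolong $s$ to $z$ and give it the rightmost behavior found among paths of the first kind, or a left turn if there are none. If it does not stop at $z$, end it at the next midpoint. The new path crosses no old path. Prolong all translates of $s$ in the same way. A new crossing between $s$ and $hs$ would need both $z$ and $hz$ as ends of the overlap, which \eqref{eq:flip} forbids.

Repeat this step, cycling through the orbits. In the limit no two paths cross, and every finite end of a path is a vertex. Two distinct paths through an edge of $T$ now part at one end at least, and if they part at both ends then the two comparisons agree. This linearly orders the paths through each edge: compare first at one end, and break ties at the other. The orders are $G$-invariant, and the order of two paths is constant along their overlap. If two prolonged stems coincide up to reversal and translation, treat them as adjacent parallel copies.

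Now return to the original stems. Place their finitely many intersections with each edge of the triangulation in this order. In each triangle, the strands cutting off a corner are then nested, and the strands running to $p$ lie between the corner strands. So all strands can be drawn disjointly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stembound}]
Draw $\cA$ as in Lemma~\ref{lem:draw}. We \emph{complete} the stems one at a time, in order of nondecreasing level. Let $j$ be the least level of an uncompleted stem. By Lemma~\ref{lem:stems}\ref{it:level}, the uncompleted stems meet $e_j$ only in the tips of those of level $j$.

If no completed arc crosses $e_j$, take any stem of level $j$, extend it just across $e_j$, and mark its new endpoint. This happens at most $k$ times in all.

Otherwise, the tip of some uncompleted stem $s$ is adjacent along $e_j$ to a point where a completed arc crosses $e_j$. Slide the tip next to that point. Continue across $e_j$, and run parallel to the completed arc until reaching one of its endpoints, which is $p$ or a marked point. The arcs remain simple, with disjoint interiors.

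Record a directed arc by its word of directed edge crossings. The word of a stem includes the edge at its tip. The construction introduces no backtracking, so all these words are reduced. We claim that at every stage:
\begin{equation}\label{eq:invariant}
\text{no uncompleted stem is a prefix of a completed arc read from an end at $p$.}
\end{equation}
Consider the arc $\widehat s$ just obtained from $s$. Read forwards, it begins with $s$, so Lemma~\ref{lem:stems}\ref{it:prefix} applies. Suppose that its other end is also at $p$. Read from that end, it copies an earlier completed arc, read from $p$, up to and including a crossing of $e_j$. An uncompleted stem has level at least $j$, so it cannot continue beyond that crossing. If it were a prefix of the reverse of $\widehat s$, it would therefore be a prefix of the earlier arc. This proves \eqref{eq:invariant} by induction.

By \eqref{eq:invariant}, each completed arc has a different word from every earlier one, in either direction from $p$. Reduced words are invariant under homotopy in $X$ with fixed endpoints. After deleting $p$ and the marked points, we thus have $|\cA|$ disjoint, essential, pairwise non-isotopic arcs on a surface $Y$ with $|\chi(Y)|\le|\chi|+2k+1$. They extend to an ideal triangulation of $Y$, which has $3|\chi(Y)|$ edges.
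\end{proof}

\section{A technical lemma}\label{sec:technical}

This section proves the analogue of the disjointness of slits \cite[Lemmas 2.5 and 2.6]{Przytycki}.

\begin{lemma}\label{lem:tech}
The stems with a given root form a stem system.
\end{lemma}

The idea is that two stems with a common root have main lines that cross near the root, so a crossing of the stems would supply a second intersection. Care is needed when a stem passes through a translate of its root.

\begin{lemma}\label{lem:return}
Let $s$ be a stem with root $v$, let $h\ne1$, and suppose that $hs$ contains an initial segment of $s$. Then $hs$ branches away from $s$ at a vertex interior to both, on the same side of $s$ on which it lies at $v$.
\end{lemma}

\begin{proof}
Write $s\cap hs=[v,z]$. If $z$ were the tip of one of the two stems, it would be the tip of both by Lemma~\ref{lem:stems}\ref{it:level}, giving $h=1$. Also $z\ne hv$ by \eqref{eq:flip}. So both stems continue past $z$. If $hs$ changed sides, the main line $\alpha$ of $s$ that turns away from $hs$ at $v$ would cross $h\alpha$.
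\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tech}]
Suppose that $s$ and $t$ have root $v$, and that $s$ crosses $gt$ along $w$. Then $g\ne1$, since $s$ and $t$ do not part at $v$.

If $v$ is an end of $w$, let $A$ consist of the main line of $s$ that turns away from $gt$ at $v$. Otherwise let $A$ consist of both main lines of $s$. Define a set $B$ of main lines of $t$ in the same way, using the crossing of $t$ with $g^{-1}s$. For all $\alpha\in A$ and $\beta\in B$, the lines $\alpha$ and $g\beta$ cross, and their overlap is exactly $w$.

\smallskip
\textbf{Step 1.} \emph{If $\alpha\in A$ and $\beta\in B$, then $\alpha$ and $\beta$ are distinct and do not cross.}

Since $\alpha$ crosses $g\beta$, the lines $\alpha$ and $\beta$ cover different curves, which meet exactly once. If $\alpha$ also crossed $\beta$, there would be $a\in G$ with $a\alpha=\alpha$ and $ag\beta=\beta$. Then
\[
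v\in\alpha\cap\beta=aw\subset as\cap agt .
\]
By construction, $s$ lies in a fundamental domain for the stabilizer of $\alpha$ that has $v$ in its interior. Hence $v\in as$ forces $a=1$. In the same way $ag=1$, which contradicts $g\ne1$.

\smallskip
\textbf{Step 2.} \emph{The stems $s$ and $t$ leave $v$ along different edges.}

If $s=t$, Lemma~\ref{lem:return} shows that neither $v$ nor $gv$ is an end of $w$. Then $A=B$, contrary to Step 1.

Suppose that $s\ne t$ begin along the same edge. By Lemma~\ref{lem:stems}\ref{it:prefix} they separate, say with $t$ on the left. Let $\alpha$ be the main line of $s$ that enters $v$ from the left, and let $\beta$ be the main line of $t$ that enters from the right. These lines cross. If $\alpha\notin A$, then $gt$ enters $v$ from the left. By Lemma~\ref{lem:return} it leaves $t$ on the left, so it leaves $s$ on the left and does not cross $s$. Hence $\alpha\in A$. By symmetry $\beta\in B$, contrary to Step 1.

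\smallskip
We now know that $s\cup t$ is a path. Draw it horizontally, with the third edge at $v$ pointing up. Let $\alpha_0,\beta_0$ be the main lines of $s,t$ that use this third edge. Let $\alpha_1,\beta_1$ be the other two, so that $\alpha_1$ runs along $t$ for a while and $\beta_1$ runs along $s$. Directly from the definition of crossing:
\begin{enumerate}[label=(\arabic*)]
\item if $\beta_1$ leaves $s$ upward, it crosses $\alpha_0$;
\item if $\alpha_1$ leaves $t$ upward, it crosses $\beta_0$;
\item if both leave downward, they cross each other.
\end{enumerate}

\smallskip
\textbf{Step 3.} \emph{We have $A=\{\alpha_0\}$ and $B=\{\beta_0\}$.}

By symmetry it is enough to rule out $\beta_1\in B$. Assume $\beta_1\in B$, and recall that $\beta_1$ cannot cross $g\beta_1$.

Suppose that $A=\{\alpha_0\}$. Then $gt$ contains an initial segment of $t$, and $g\beta_1$ leaves $s$ upward. By Lemma~\ref{lem:return}, $gt$ leaves $t$ downward, so $g\beta_1$ lies below $\beta_1$. Hence $\beta_1$ leaves $s$ upward as well, and (1) contradicts Step 1. Therefore $\alpha_1\in A$.

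We claim that $\beta_1$ leaves $s$ downward. If $A=\{\alpha_1\}$, then $g\beta_1$ enters $v$ from above and leaves $s$ downward. The line $\beta_1$ lies below it at $v$, and so must leave $s$ downward too. If $A=\{\alpha_0,\alpha_1\}$, then $\beta_1$ cannot leave upward, by (1) and Step 1. Nor can it contain $s$, since it would then cross $g\beta_1$ along $w$. This proves the claim.

Since $\alpha_1\in A$ and $\beta_1\in B$, the symmetric argument shows that $\alpha_1$ leaves $t$ downward. Now (3) contradicts Step 1.

\smallskip
\textbf{Step 4.} By Step 3, $w=[v,gv]$, the stem $s$ continues past $gv$ along $gs$, and $gt$ continues past $v$ along $t$. So $L=\bigcup_i g^iw$ is a bi-infinite path translated by $g$. Order it so that $v<gv$. The path $gt$ is below $s$ at $v$, hence above $s$ at $gv$. This says that the third edge at $gv$ points up, so $g$ preserves the sides of $L$.

Apply Lemma~\ref{lem:return} to $s$ and $g^{-1}s$. It shows that $s$ leaves $L$ downward at a vertex $z>gv$. Likewise $t$ leaves $L$ downward at a vertex $y<g^{-1}v$. Choose $i$ with $g^{-1}z\le g^iy<z$. Then
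\[
v<g^iy<z<g^iv .
\]
So $s$ and $g^it$ cross along $[g^iy,z]$, and neither root is an end of this overlap. This contradicts Step 3, applied with $g^i$ in place of $g$.
\end{proof}

\section{Twins}\label{sec:twins}

In this section $S=N_{c,n+1}$ and $\overline S=S\cup\{p\}=N_{c,n}$, where $c+n\ge3$. We realize a $1$-system $\Gamma$ on $S$ in minimal position and without triple points. We use the standard facts of \cite{Epstein} relating homotopy and isotopy of curves.

Two members of $\Gamma$ are \emph{twins} if they define the same curve on $\overline S$. A member is \emph{lost} if it no longer defines a curve on $\overline S$.

\subsection{The loop of a pair of twins}
Let $\gamma,\delta$ be twins. If they are two-sided, they are disjoint by parity, and they cobound an open annulus $R\subset\overline S$.

If they are one-sided, they meet in a single point $x$. Their closed lifts to the corresponding M\"obius band cover of $\overline S$ must meet, so $\gamma=\delta^{\pm1}$ in $\pi_1(\overline S,x)$. The two boundary circles of a regular neighborhood of $\gamma\cup\delta$ represent $\gamma\delta$ and $\gamma\delta^{-1}$, so one of them bounds a disk. Thus $\gamma\cup\delta$ has a complementary open bigon $R$, with sides $\gamma$ and $\delta$ and both corners at $x$.

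In either case $p\in R$, because $\gamma$ and $\delta$ are distinct on $S$. Define the \emph{loop} $\ell$ of the pair to be a core of the annulus through $p$, or an arc through $p$ joining the two corners of the bigon. It is homotopic to $\gamma$ in $\overline S$. Viewed as an arc on $S$ from $p$ to $p$, it is well defined up to isotopy.

\begin{lemma}\label{lem:loops}
A curve has at most one twin. The loops of two different pairs of twins can be chosen to meet only at $p$, where they cross.
\end{lemma}

\begin{proof}
Suppose that three curves were twins of one another. Lift the three regions $R$ to the annulus or M\"obius band cover, where they lie between the closed lifts. Their sum is a compact $2$-cycle mod $2$ in a noncompact surface, so it is zero. But each region contains exactly one preimage of $p$, and three is odd.

Now take two pairs $\gamma,\delta$ and $\gamma',\delta'$, with regions $R$ and $R'$. Fix a lift $\tilde p$ of $p$ to the universal cover of $\overline S$. It lies between lifts $\tilde\gamma,\tilde\delta$ with common endpoints, on the left of one and on the right of the other. The same holds for lifts $\tilde\gamma',\tilde\delta'$, whose endpoints are distinct from the first two.

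Suppose that the two pairs of endpoints are unlinked. From each pair choose the lift that separates $\tilde p$ from the endpoints of the other pair. The chosen lifts bound half-planes that share $\tilde p$ and are disjoint at infinity, so they meet at least twice. No nontrivial deck transformation preserves both lifts, so their projections also meet at least twice. This is impossible. Hence the endpoints link, and each of $\gamma,\delta$ meets each of $\gamma',\delta'$ exactly once.

It follows that $\gamma$ and $\delta$ each traverse $R'$ in a single arc from $\gamma'$ to $\delta'$. These two arcs meet at most once, so we can draw $\ell'$ through $p$ meeting each of them exactly once. Then $\ell'$ traverses $R$ in a single arc from $\gamma$ to $\delta$ through $p$. Draw $\ell$ to cross this arc only at $p$.
\end{proof}

\subsection{Counting twins}

\begin{lemma}\label{lem:twins}
There are at most $2c+n-2$ pairs of twins. If there are exactly this many and $c\ge4$, then some one-sided $e\in\Gamma$ has odd mod~$2$ intersection number with all but at most $c-1$ members of $\Gamma$.
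\end{lemma}

\begin{proof}
Realize the loops as geodesic arcs on $S$. By Lemma~\ref{lem:loops} they are disjoint, and the ends of any two alternate around $p$. So we can remove a small disk about $p$ and identify its boundary antipodally, matching the two ends of each loop. This gives a surface $\widehat S=N_{c+1,n}$, in which the boundary of the disk has become a one-sided circle $E$. The loops become disjoint circles $\widehat\ell$, each crossing $E$ once. The circle $\widehat\ell$ is two-sided exactly when $\ell$ is one-sided.

Let $m_1$ and $m_2$ be the numbers of one-sided and two-sided circles $\widehat\ell$. If $m_2=0$, then $m_1\le c+1\le 2c+n-2$, and the last inequality is strict for $c\ge4$. So assume $m_2\ge1$.

Cut $\widehat S$ along all the $\widehat\ell$. For each piece $P$, let $b_P$ count the boundary circles coming from two-sided $\widehat\ell$. Each such circle carries one endpoint of an arc of $E$, and each remaining boundary circle carries two. So $b_P$ is even, and it is positive by connectedness. No piece is an annulus, since cutting it along $E$ would show two loops to be isotopic. Therefore
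\[
|\chi(P)|\ge\max\{1,b_P-2\}\ge b_P/2 .
\]
Summing over $P$ gives $m_2\le|\chi(\widehat S)|=c+n-1$.

Form the graph whose vertices are the pieces and whose edges are the two-sided $\widehat\ell$. All its degrees are at least $2$, so its first Betti number $\beta$ is at least $1$. Counting crosscaps gives $m_1+2\beta\le c+1$. Hence $m_1\le c-1$, and $m_1+m_2\le2c+n-2$.

Suppose that equality holds. Then $m_1=c-1$ and $\beta=1$, so the graph is a cycle. Also $|\chi(P)|=1$ for every $P$. Thus the two-sided $\widehat\ell$ cut $\widehat S$ into a cyclic chain of beads. Of these, $c-1$ are annuli with one crosscap, and the rest are annuli with one puncture. The two boundary circles of a bead are homologous mod $2$ once the punctures are filled in. It follows that all one-sided twins have the same class in $H_1(N_{c,0};\bZ/2)$.

Let $e$ be a one-sided twin, and let $\gamma\in\Gamma$ have even mod~$2$ intersection number with $e$. Then $\gamma$ is not a one-sided twin, and it is disjoint from all of them. So it misses their bigons, and its geodesic representative misses their loops. Hence $\gamma$ lies in a bead and misses $E$. Now $E$ crosses each bead in a single arc, which cuts it into a punctured disk or a M\"obius band. So $\gamma$ is the core of one of $c-1$ M\"obius bands.
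\end{proof}

\begin{lemma}\label{lem:lost}
If some curve is lost, then it is the only one, and there is at most one pair of twins.
\end{lemma}

\begin{proof}
A lost curve bounds a once-punctured disk or M\"obius band $D\subset\overline S$ containing $p$. It separates, so by parity it is disjoint from the rest of $\Gamma$.

Suppose that another lost curve bounds $D'$. Since $p\in D\cap D'$, either the two regions are nested or they cover $\overline S$. In the first case their boundaries cobound an annulus missing $p$, and so are isotopic in $S$. In the second case $D\cap D'$ is an annulus, and $\chi(\overline S)=0$. Both are impossible.

The region $R$ of a pair of twins contains $p$, and it cannot contain $\partial D$. So $R\subset D$. Then $D$ is a M\"obius band and the twins are isotopic to its core. By Lemma~\ref{lem:loops} there is at most one such pair.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

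\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
There are $2(|\chi|+k)$ orbits of vertices in $T$. By Lemma~\ref{lem:tech} and Proposition~\ref{prop:stembound}, each vertex is the root of at most $3(|\chi|+2k+1)$ stems. Lemma~\ref{lem:stems} gives
\[
2(|\Gamma^*|-k)\le 2(|\chi|+k)\cdot3(|\chi|+2k+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
The difference $|\Gamma|-|\overline\Gamma|$ is the number of lost curves plus the number of pairs of twins. If no curve is lost, apply Lemma~\ref{lem:twins}. Otherwise the difference is at most $2$ by Lemma~\ref{lem:lost}. We have $2\le2c+n-2$, with strict inequality for $c\ge4$.
\end{proof}

\subsection{The general bound}
We need the following case of the Hubard--Parlier inequality.

\begin{theorem}[{\cite[Theorem 1.2]{HP}; see also \cite[\S1]{BJP}}]\label{thm:HP}
For $m\ge e^6(2h-1)$ distinct curves on a closed orientable surface of genus $h\ge2$, the sum of the pairwise intersection numbers is at least
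\[
\frac{1}{256(h-1)}\left(m\log\frac{m}{e^6(2h-1)}\right)^2 .
\]
\end{theorem}

\begin{proof}[Proof of the Main Theorem, part (a)]
Write $x=|\chi|$ and fix $D\ge1$. Choose curves $c_1,c_2,\dots$ greedily. Let $\Gamma_j$ consist of the members of $\Gamma$ that are distinct and disjoint from $c_1,\dots,c_{j-1}$. Let $c_j\in\Gamma_j$ be a curve crossing at least $D$ members of $\Gamma_j$. Stop, after $k$ steps, when there is no such curve.

First take $D=1$. For each $j$, some curve meets $c_j$ once and misses $c_1,\dots,c_{j-1}$. So the $c_j$ are linearly independent in the mod $2$ homology of the closed surface obtained by filling in all punctures. Hence $k\le x+2$. The $c_j$ and the members of $\Gamma_{k+1}$ are pairwise disjoint. They cut $S$ into pieces of negative Euler characteristic, so they number at most $3x$. Theorem~\ref{thm:cuts} now gives
\begin{equation}\label{eq:explicit}
|\Gamma|\le3(2x+2)(3x+5)+(x+2)+3x=18x^2+52x+32\le18(x+2)^2 .
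\end{equation}

Next let $x$ be large, and take $D=x\log x$. By \eqref{eq:explicit}, $k=O(x/\log x)$. Theorem~\ref{thm:cuts} gives
\[
|\Gamma|\le3x^2+O(x^2/\log x)+m,\qquad\text{where } m=|\Gamma_{k+1}| .
\]
It remains to bound $m$, and we may assume $m\ge x^{3/2}$. If $S$ is non-orientable, pass to its orientation cover, and choose one component of the preimage of each curve of $\Gamma_{k+1}$. If there are punctures, open them to boundary circles and double the surface. We obtain $m$ distinct curves on a closed orientable surface of genus $h\le2x+1$. Fewer than $mD/2$ pairs of them meet, each at most twice. By Theorem~\ref{thm:HP},
\[
mx\log x\ge\frac{m^2}{512x}\left(\frac{\log x}{3}\right)^2 ,
\]
so $m=O(x^2/\log x)$.
\end{proof}

\subsection{The exact value}
The first three families in the next proof are counted by the three terms of Chen's bound \cite[Theorem 1.4]{Chen}. Our only addition is the fourth.

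\begin{lemma}\label{lem:lower}
If $c+n\ge3$, then $M(c,n)\ge F(c,n)$.
\end{lemma}

\begin{proof}
Mark $r=c-1+n$ points of $\mathbb{RP}^2$, no three collinear. Blow up $c-1$ of them and delete the other $n$, obtaining $N_{c,n}$. The marked points define a simple arrangement of $r$ lines in the dual plane. From each cell of this arrangement choose one line of $\mathbb{RP}^2$, and discard the lines through deleted points. This leaves
\begin{itemize}
\item $\binom r2+1$ lines through no marked point,
\item $(c-1)(r-1)$ lines through exactly one, and
\item $\binom{c-1}2$ lines through two.
\end{itemize}
Take their strict transforms, together with the $c-1$ exceptional circles. Any two of these meet at most once, and their number is $\binom{r+c-1}{2}+1=F(c,n)$.

Each is nonzero in $H_1(N_{c,0};\bZ/2)$, so it defines a curve. Two of them have the same class only if they are lines through the same set of marked points, of size zero or one. Two such lines divide $\mathbb{RP}^2$ into two lunes. They come from different cells, so each lune has a marked point in its interior. Thus the two curves cobound neither a bigon nor an annulus. As at the start of \S\ref{sec:twins}, they are not isotopic.
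\end{proof}

\begin{proof}[Proof of the Main Theorem, part (b)]
Fix $c$ and put $d_n=M(c,n)-F(c,n)$. Lemma~\ref{lem:lower} gives $d_n\ge0$, and Theorem~\ref{thm:fill} gives $d_{n+1}\le d_n$.

For $c\le3$ it is therefore enough to treat the three surfaces with $c+n=3$, whose curves are classically known (see \cite{Scharlemann}).
\begin{itemize}
\item The surface $N_{1,2}$ has only $2=F(1,2)$ curves.
\item The surface $N_{2,1}$ has one two-sided curve, and one-sided curves $\gamma_i$ for $i\in\bZ$, where distinct $\gamma_i,\gamma_j$ meet $|i-j|-1$ times. So $M(2,1)\le4=F(2,1)$.
\item The surface $N_{3,0}$ has a unique curve whose complement is a punctured torus. Each slope of that torus gives one two-sided and one one-sided curve, and there are no others. Curves with distinct slopes of determinant $\pm\Delta$ meet $\Delta-1$ times if both are one-sided, and $\Delta$ times otherwise. Reducing slopes mod $2$ and mod $3$ shows that a $1$-system has at most three two-sided and four one-sided slopes. If it has three two-sided slopes, every one-sided slope must be among them. So $M(3,0)\le7=F(3,0)$.
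\end{itemize}

Now let $c\ge4$. We claim that
\begin{equation}\label{eq:drop}
d_{n+1}\le\max\{0,d_n-1\} .
\end{equation}
Let $\Gamma$ be a largest $1$-system on $N_{c,n+1}$. If the inequality of Theorem~\ref{thm:fill} is strict, then $d_{n+1}\le d_n-1$. Otherwise that theorem provides a one-sided curve $e$. Fill in all the punctures, obtaining a $1$-system $\Gamma_0$ on $N_{c,0}$. Repeated use of Theorem~\ref{thm:fill} gives
\[
|\Gamma|-|\Gamma_0|\le F(c,n+1)-F(c,0) .
\]
Filling in punctures preserves mod $2$ intersection numbers. So $\Gamma_0$ consists of $e$, at most $c-1$ curves disjoint from $e$, and curves crossing $e$ once.

The curves crossing $e$ become essential arcs on the once-punctured surface $N_{c,0}\setminus e$, pairwise meeting at most once. Distinct curves give distinct arcs. Indeed, a nonseparating arc in a M\"obius band is determined up to isotopy by its endpoints, because every homeomorphism of the band fixing its boundary is isotopic to the identity relative to the boundary \cite{Epstein}. By Theorem~\ref{thm:arcs},
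\[
|\Gamma_0|\le1+(c-1)+2(c-2)(c-1)=F(c,0) .
\]
Hence $d_{n+1}=0$ in this case, which proves \eqref{eq:drop}.

It follows that $d_n\le\max\{0,d_0-n\}$. With $x=c-2$ we have $F(c,0)=2x^2+3x+2$, so \eqref{eq:explicit} gives
\[
d_0\le16x^2+49x+30\le16c^2 .
\]
The second bound in part (a) gives $d_0\le(1+o(1))c^2$.
\end{proof}

\section{questions}\label{sec:questions}

Since $M(c,n)-F(c,n)$ does not increase with $n$, the remaining non-orientable cases would all follow from the closed one.

\begin{question}
Is $M(c,0)=\binom{2c-2}{2}+1$ for every $c\ge4$?
\end{question}

Our bounds place $M(c,0)$ between $(2-o(1))c^2$ and $(3+o(1))c^2$. The factor $3$ enters in Proposition~\ref{prop:stembound}. Przytycki's slits all join $p$ to other punctures, so they cannot bound triangles, and there are only about $2|\chi|$ of them. Our completed stems may return to $p$, and we have not been able to exclude triangles.

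\begin{question}
When $k=o(|\chi|)$, is the average number of stems at a vertex at most $(2+o(1))|\chi|$?
\end{question}

A positive answer would make $2$ the optimal coefficient in part (a).

On an orientable surface of genus $g$, each puncture adds at most $2g+1$ curves \cite{MRT}. We know of no rigidity in the extreme case that could stand in for Lemma~\ref{lem:twins}.

\begin{question}
What is the maximum size of a $1$-system on an orientable surface of genus $g$ with sufficiently many punctures?
\end{question}

\begin{thebibliography}{JMM96}

\bibitem[ABG19]{ABG}
T.~Aougab, I.~Biringer, and J.~Gaster,
\emph{Packing curves on surfaces with few intersections},
Int. Math. Res. Not. IMRN (2019), 5205--5217.

\bibitem[AG25]{AG}
T.~Aougab and J.~Gaster,
\emph{From arcs to curves: quadratic growth of 1-systems},
arXiv:2508.05555, version dated November 30, 2026.

\bibitem[BJP26]{BJP}
S.~Baader, J.~J\"org, and H.~Parlier,
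\emph{The crossing number of polynomial curve systems},
arXiv:2601.20588.

\bibitem[Che24]{Chen}
X.~Chen,
\emph{Systems of curves on non-orientable surfaces},
arXiv:2408.00369.

\bibitem[Eps66]{Epstein}
D.~B.~A. Epstein,
\emph{Curves on 2-manifolds and isotopies},
Acta Math. \textbf{115} (1966), 83--107.

\bibitem[Gre19]{Greene}
J.~E. Greene,
\emph{On loops intersecting at most once},
Geom. Funct. Anal. \textbf{29} (2019), 1828--1843.

\bibitem[HP25]{HP}
A.~Hubard and H.~Parlier,
\emph{Crossing number inequalities for curves on surfaces},
arXiv:2504.00916.

\bibitem[JMM96]{JMM}
M.~Juvan, A.~Malni\v{c}, and B.~Mohar,
\emph{Systems of curves on surfaces},
J. Combin. Theory Ser. B \textbf{68} (1996), 7--22.

\bibitem[MRT14]{MRT}
J.~Malestein, I.~Rivin, and L.~Theran,
\emph{Topological designs},
Geom. Dedicata \textbf{168} (2014), 221--233.

\bibitem[NSS21]{NSS}
S.~R. Nicholls, N.~Scherich, and J.~Shneidman,
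\emph{Large 1-systems of curves in non-orientable surfaces},
arXiv:2109.04882.

\bibitem[Prz15]{Przytycki}
P.~Przytycki,
\emph{Arcs intersecting at most once},
Geom. Funct. Anal. \textbf{25} (2015), 658--670.

\bibitem[Sch82]{Scharlemann}
M.~Scharlemann,
\emph{The complex of curves on non-orientable surfaces},
J. London Math. Soc. (2) \textbf{25} (1982), 171--184.

\end{thebibliography}

\end{document}
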